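\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IP}{\mathbb P}\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}\newcommand{\IZ}{\mathbb Z}\newcommand{\IN}{\mathbb N}
\newcommand{\rP}{\mathrm P}\newcommand{\rE}{\mathrm E}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}\newcommand{\one}{\mathbf 1}\newcommand{\vs}{\mathbf s}

\title{\large\bf Fluctuating selection in a spatial continuum maintains\\
polymorphism at arbitrarily many linked loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
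\begin{document}
\maketitle

\begin{abstract}
We ask when fluctuating selection maintains genetic variation in a haploid
population spread over $\IR^d$. We first consider the multilocus form of the
stochastic p.d.e.\ of Biswas, Etheridge and Klimek. A locus whose selection
coefficient fluctuates independently of the rest of the genome, with mean zero,
remains polymorphic if and only if the fluctuations are not the same everywhere.
This holds in every dimension, for any strength of the fluctuations, for
arbitrarily tight (but incomplete) linkage, and whatever selection acts on the
other loci. In particular, any number of linked loci can be kept polymorphic at
once. The proof rests on an estimate for ancestral lineages that requires no
knowledge of the equilibria of the genetic background.

We then give a criterion, in terms of the free energy of a directed polymer, for
$K$ alleles at one locus to coexist. In $d\geq3$ it holds for all $K$ at once if
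the fluctuations are small. Finally we include genetic drift. We show that the
spatial Lambda-Fleming-Viot process with seasonally fluctuating selection retains
both types for all time when drift is weak. This includes dimensions one and two,
in which a neutral population loses its variation.

\medskip\noindent{\bf MSC 2020:} Primary 92D15, 60H15. Secondary 60K35, 60K37.
\end{abstract}

\section{Introduction}

Population genetics has long sought to explain why natural populations are so
variable. Directional selection removes variation, and so does genetic drift. A
classical proposal is that variation persists because the direction of selection
keeps changing. In a haploid population without structure this does not work: the
logarithm of the ratio of two allele frequencies performs a random walk, and
spends almost all of its time far from zero. The question is whether space
changes the conclusion.

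Biswas, Etheridge and Klimek (2021), henceforth BEK, provided a framework in which
to ask it. They added fluctuating selection to the spatial Lambda-Fleming-Viot
process and showed that in $d\ge2$, in suitable units, the rescaled frequency of
one of two alleles converges to the solution of
\begin{equation}\label{bek}
\dd w=\tfrac12\Delta w\,\dd t+\tfrac12 g(0)\,w(1-w)(1-2w)\,\dd t+w(1-w)\,W(\dd t,x).
\end{equation}
Here $W$ is white in time and has spatial covariance $g$. In $d=1$ a term
representing genetic drift also survives. BEK did not study the long-term
behaviour. They point out that it is open to characterise the fluctuating
environments that maintain variation, that drift has mostly been left out of that
discussion, and that we do not know how many loci are under selection of this
kind. The second term on the right of \eqref{bek} does not settle the matter. It is
the It\^o--Stratonovich correction, and it is present even without space.

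Our main result, Theorem~\ref{linked}, gives a sharp answer for genomes with any
number of linked loci. Suppose that selection at a given locus fluctuates, with
mean zero, independently of selection elsewhere in the genome. If the covariance
$g$ of these fluctuations is not constant, then both alleles have frequencies with
bounded negative moments, uniformly in time and space. If $g$ is a positive
constant, then heterozygosity decays to zero. Nothing is assumed to be large or
small. The other loci may be epistatic, their environments may be correlated with
one another, and they may be under strong directional selection. Polymorphism also
withstands a small directional bias at the given locus, of a size that does not
depend on the recombination rates. Applying this to every locus, we find that all
$2^L$ genotypes of an $L$-locus genome coexist.

The multilocus system is not monotone, its equilibria are unknown, and the habitat
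is not compact. We avoid these difficulties as follows. While an allele is rare,
its growth is an average, over the ancestral lineages of the resident population,
of the exponential of the selection met along the lineage. That selection is
Gaussian and independent of the lineage. The average therefore grows exponentially
provided that two lineages are exponentially unlikely to stay together. We prove
this from just two facts: the law of a lineage is a \emph{probability} measure, and
its density with respect to Wiener measure has second moment at most $e^{CT}$.

Two further results use the same method. Theorem~\ref{alleles} treats $K$ alleles at
a single locus. Theorem~\ref{drift} shows that coexistence at one locus survives
weak genetic drift, for the spatial Lambda-Fleming-Viot process itself.

Section~\ref{sec:bio} reviews earlier work. The models and results are in
Section~\ref{sec:results}, and ancestral lineages are studied in
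Section~\ref{sec:lineages}. Sections~\ref{sec:proof} and~\ref{sec:drift} contain the
proofs of the theorems. The appendices supply two Gaussian estimates and a scaling
limit.

\section{Biological background}\label{sec:bio}

Levene (1953) showed that spatial variation in selection, with local regulation of
density, can protect a polymorphism, meaning that each allele increases when rare.
Gillespie (1974) treated patches whose environments fluctuate, and Svardal,
Rueffler and Hermisson (2015) give a general condition for island models. Behind
these results is the fact that dispersal between imperfectly correlated
environments raises the growth rate of a rare type; see Evans, Ralph, Schreiber and
Sen (2013). Its counterpart in infinite space is the positivity of the Lyapunov
exponent of the parabolic Anderson model (Carmona and Molchanov 1994). At a single
locus with two alleles, then, protection is what one expects.

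The data, however, concern many loci. Bergland et al.\ (2014) found hundreds of
polymorphisms in \emph{Drosophila} that oscillate with the seasons. Linked loci
interfere, since each burst of selection drags its neighbours along, and so it is
not clear that they can all be protected together. Novak and Barton (2017) discuss
how restrictive the conditions are in the absence of space, and Wittmann et al.\
(2017) propose a mechanism based on dominance in diploids. For constant selection in
subdivided populations, arbitrarily many loci can be polymorphic for an open set of
parameters with strong migration; see Theorem~7.4 in the survey of B\"urger (2014).
The results that we know of for many linked loci are perturbative in this sense, or
use special migration schemes.

In ecology, the theory of stochastic persistence deduces coexistence from
conditions on invasion rates (Schreiber, Bena\"im and Atchad\'e 2011; Hening and
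Nguyen 2018; Bena\"im 2018). F\"oldes and Stacy (2026) extend it to stochastic
p.d.e.'s on compact habitats. We borrow from this theory the use of negative moments
as Lyapunov functions. Its hypotheses involve every equilibrium of every
subcommunity, and in a multilocus model the difficulty is to verify them. Recently
Al-Hiyasat, Swartz, Gore and Kardar (2026) argued, by mean-field theory and
simulation, that spatio-temporal noise allows unboundedly many Lotka--Volterra
competitors to coexist. They leave the theory in two and three dimensions open.
Theorem~\ref{alleles} is a rigorous result in that direction, for a different model
of competition.

\section{Definition of the models and main results}\label{sec:results}

We write $P_t$ for the semigroup of standard Brownian motion, and $Q_z=z+[0,1)^d$
for $z\in\IZ^d$, with $Q=Q_0$. Distances in $\IZ^d$ use the maximum norm. Constants
$c,C$ are positive and may change from line to line.

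\subsection{Linked loci}

Let $W_1,\dots,W_q$ be independent centred Gaussian fields with
$\IE[W_j(t,x)W_j(s,y)]=(t\wedge s)g_j(x-y)$, where each $g_j$ is continuous. We
realise them as $W_j(t,x)=\sum_ke_{jk}(x)B^{jk}_t$, with independent Brownian motions
$B^{jk}$ and continuous functions $e_{jk}$. Along a continuous path $X$ we can then
integrate against $W_j(\dd t,X_t)=\sum_ke_{jk}(X_t)\,\dd B^{jk}_t$.

\begin{definition}[Multilocus model with fluctuating selection]\label{model}
The set of genotypes is a product $\cG=\mathcal A_1\times\dots\times\mathcal A_L$ of
finite sets of alleles, and $w(t,x)=(w_b(t,x))_{b\in\cG}$ is a probability vector.
For a set $I$ of loci, $w^I$ denotes its marginal. Each unordered partition
$\{I,I^c\}$ of the loci into two nonempty sets has a recombination rate $r_I\ge0$,
and
\[
R_b(w)=\sum_{\{I,I^c\}}r_I\big(w^I(b_I)\,w^{I^c}(b_{I^c})-w_b\big).
\]
Given functions $f_j:\cG\to\IR$ and numbers $\beta_j$, set
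\[
h_{bj}=f_j(b)-\sum_{b'}w_{b'}f_j(b'),\qquad
a_b=\sum_j\Big[\beta_jh_{bj}+\frac{g_j(0)}2\Big(h_{bj}^2-\sum_{b'}w_{b'}h_{b'j}^2\Big)\Big].
\]
The population is the mild solution, from a measurable initial state, of the It\^o
equation
\begin{equation}\label{main}
\dd w_b=\big(\tfrac12\Delta w_b+R_b(w)+w_ba_b(w)\big)\dd t
+w_b\sum_jh_{bj}(w)\,W_j(\dd t,x).
\end{equation}
\end{definition}

This is the usual equation for migration, recombination and selection, read in the
Stratonovich sense, when genotype $b$ has fitness $\sum_jf_j(b)(\beta_j+\dot W_j)$.
With one locus, two alleles, $q=1$, $f_1(b)=b$ and $\beta_1=0$, it is \eqref{bek}.
Existence and uniqueness are checked in Section~\ref{sec:lineages}.

\begin{definition}
Locus $\ell$ is \emph{autonomous} if $\mathcal A_\ell=\{0,1\}$, $f_\ell(b)=b_\ell$, no
other $f_j$ depends on $b_\ell$, and (when $L>1$) $r_{\{\ell\}}>0$.
\end{definition}

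The last condition says that the locus is sometimes inherited separately from all
the others, through a double crossover or gene conversion, however rarely. In the
\emph{additive model}, $q=L$ and every locus is autonomous.

\begin{theorem}\label{linked}
Let $d,L\geq1$ and suppose that locus $1$ is autonomous. Let $p(t,x)$ be the
frequency of allele $1$ at this locus, and write $g=g_1$, $\beta=\beta_1$.
\begin{enumerate}
\item Suppose that $g$ is not constant. There are $\beta_*,\theta>0$, depending only
on $d$, the $f_j$, the $g_j$ and a bound on $(|\beta_j|)_{j\ge2}$, and $c,C$, depending
also on the recombination rates, with the following property. If $|\beta|\le\beta_*$
and $\mu:=\inf_xP_1p(0,\cdot)(x)>0$, then
\[
\IE\big[p(t,x)^{-\theta}\big]\le C\big(1+e^{-ct}\mu^{-\theta}\big)
\qquad\text{for all }t\ge2,\ x\in\IR^d.
\]
The same statement holds with $1-p$ in place of $p$.
\item Suppose that $g$ is a positive constant, and that initially all genotype
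frequencies are at least $\delta>0$. Then, for every $\beta$,
\[
\sup_x\IE\big[p(t,x)(1-p(t,x))\big]\le\frac{2}{\delta\sqrt{2\pi g(0)t}}.
\]
\end{enumerate}
\end{theorem}

Thus, if $\beta=0$, $g(0)>0$ and initial frequencies are bounded below, the expected
heterozygosity stays bounded away from zero if and only if $g$ is not constant.
Periodic covariances are allowed, so the theorem also applies on a torus. There
$\mu>0$ just says that the allele is present.

\begin{corollary}\label{all}
In the additive model, suppose that no $g_\ell$ is constant and that all $|\beta_\ell|$
are sufficiently small, or zero. If every allele initially satisfies the condition
$\mu>0$, then for some $\theta'>0$
\[
\sup_{t\geq L+1}\ \sup_{x}\ \IE\big[w_b(t,x)^{-\theta'}\big]<\infty\qquad\text{for all }b\in\{0,1\}^L.
\]
There is a translation invariant stationary distribution under which, almost surely,
all $2^L$ genotypes have positive frequency almost everywhere.
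\end{corollary}

\subsection{Many alleles at one locus}

The \emph{$K$-allele model} is \eqref{main} with $L=1$, $\cG=\{1,\dots,K\}$, $q=K$,
$f_j=\one_{\{j\}}$, $\beta_j=0$ and $g_j=g$, where $g(0)>0$. Each allele now has its own
environment. For $K=2$, the frequency $w_1$ solves \eqref{bek} with $W=W_1-W_2$. Let
$\rE^{\rm br}_T$ be expectation for a Brownian bridge from $0$ to $0$ of duration $T$,
and let
\[
\gamma=\liminf_{T\to\infty}\frac1T\,\IE\log\rE^{\rm br}_T\exp\Big(\int_0^TW_1(\dd t,X_t)\Big)
\]
be the free energy of the directed polymer (see Comets 2017).

\begin{theorem}\label{alleles}
In the $K$-allele model, let $m_i(t,z)=\int_{Q_z}w_i(t,x)\,\dd x$. If
\begin{equation}\label{criterion}
\gamma>\gamma_K:=\frac{g(0)}2\cdot\frac{K-2}{K-1},
\end{equation}
then there are $\theta,c,C>0$ such that, for every allele $i$ and every initial state,
\[
\IE\big[m_i(t,z)^{-\theta}\big]\le C\big(1+e^{-ct}m_i(0,0)^{-\theta}\big)
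\qquad\text{whenever }|z|\le ct.
\]
Condition \eqref{criterion} holds in each of the following cases.
\begin{enumerate}
\item $K=2$ and $g$ is not constant.
\item $K$ is arbitrary, $d\ge3$ and $\sup_x\int_0^\infty P_{2t}|g|(x)\,\dd t<1$.
\item $g=g_0(\cdot/\epsilon)$, where $g_0$ vanishes at infinity, and $\epsilon$ is
sufficiently small given $K$. If $d=2$ and $g_0$ is integrable, then for small
$\epsilon$ one may take any $K\le\exp(c/\epsilon^2)$.
\end{enumerate}
\end{theorem}

So every allele that is present somewhere spreads at a linear rate and persists.

\subsection{The spatial Lambda-Fleming-Viot process}

Fix $\sigma>0$ and a measurable, translation invariant random field
$\xi:\IR^d\to\{-1,1\}$ with mean zero and continuous covariance $g$. Assume that its
restrictions to sets more than some distance $R_\xi$ apart are independent.

\begin{definition}[Seasonally fluctuating selection]\label{slfv}
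Given a radius $\rho$, an impact $u$ and a season length $\tau$, all in $(0,1)$, set
$\nu=(d+2)/(2\rho^2)$ and $\vs=\sigma/(\nu\sqrt\tau)$, and suppose that $\vs\le1/2$. During
the season $[k\tau,(k+1)\tau)$ the environment is an independent copy $\xi_k$ of $\xi$.
Events $(t,x)$ form a Poisson process of intensity
$\nu(u|B(0,\rho)|)^{-1}\dd t\,\dd x$. Each is selective with probability $\vs$, and
otherwise neutral. At an event:
\begin{enumerate}
\item One parent (neutral event) or two parents (selective event) are chosen
independently. A parent has a location $l$ uniform in $B(x,\rho)$. It has type $1$ if
an independent uniform variable on $(0,1)$ is at most $w(t-,l)$, and type $0$ otherwise.
\item In a neutral event the offspring type $i$ is that of the parent. In a selective
event it is the larger of the parental types if $\xi_k(x)=1$, and the smaller if
$\xi_k(x)=-1$.
\item For $y\in B(x,\rho)$, we set $w(t,y)=(1-u)w(t-,y)+ui$.
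\end{enumerate}
\end{definition}

Tracing all potential parents back from a point uncovers finitely many events. The
process is therefore well defined, and it is monotone in its initial state. It is the
model of BEK in rescaled units, with one change: the environment is resampled at
regular times, and not at the points of a Poisson process. Genetic drift is measured
by $u\rho^{d-2}$.

\begin{theorem}\label{drift}
Let $d\ge1$ and $m(t,z)=\int_{Q_z}w(t,x)\,\dd x$. Fix $C_0,\eta>0$. For every
sufficiently small $\delta>0$ there are $\epsilon_0,t_0>0$ with the following property.
If $u\le C_0\rho$ and $\max(\rho,\tau,\vs,u\rho^{d-2})\le\epsilon_0$, then for every
initial state with $\delta\le m(0,0)\le1-\delta$,
\[
\IP\big[\delta\le m(t,0)\le1-\delta\big]\ge1-\eta
\qquad\text{for all }t\geq t_0,\ t\in\tau\IN.
\]
\end{theorem}

The scaling of BEK has $\rho\asymp u\asymp n^{-1/3}$, $\vs\asymp n^{\alpha-2/3}$ and
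$\tau\asymp n^{-2\alpha}$. The theorem covers it for all large $n$ if $d\ge2$, and also
if $d=1$ and $u/\rho$ is a small constant. Time runs to infinity with $n$ fixed. By
contrast, in a neutral population with $d\le2$ any two lineages coalesce, so that
variation is lost locally however weak the drift.

\begin{remark}[Limitations]
Theorem~\ref{linked} concerns infinite population density, and Theorem~\ref{drift}
concerns one locus; we have not combined linkage with drift. We do not know whether
\eqref{criterion} can be weakened to `$g$ is not constant' for $K\ge3$, nor whether the
stationary distribution in Corollary~\ref{all} is unique. We have not proved
Theorem~\ref{drift} for a global Poisson clock, which creates dependence of infinite
range.
\end{remark}

\section{Ancestral lineages}\label{sec:lineages}

\subsection{A Feynman--Kac formula}

Under $\rP^{t,x}$, let $(X_s)_{0\le s\le t}$ be Brownian motion run backwards from
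$X_t=x$, independent of the noises. The symbol $\IE$ always averages over the noises,
whose filtration is $(\cF_t)$.

\begin{lemma}\label{FK}
Let $A(t,x)$ and $D_j(t,x)$ be bounded predictable matrices, where $A$ has nonnegative
off-diagonal entries and each $D_j$ is diagonal. For a path $X$, let $\Phi_{s,t}(X)$ solve
\begin{equation}\label{fund}
\dd\Phi_{s,t}=A(t,X_t)\Phi_{s,t}\,\dd t+\sum_jD_j(t,X_t)\Phi_{s,t}\,W_j(\dd t,X_t),
\qquad\Phi_{s,s}=\mathrm{Id}.
\end{equation}
For bounded $v_0$, the unique mild solution with locally bounded second moments of
$\dd v=(\frac12\Delta v+Av)\dd t+\sum_jD_jv\,W_j(\dd t,x)$ is
$v(t,x)=\rE^{t,x}[\Phi_{0,t}(X)v_0(X_0)]$. The entries of $\Phi$ are nonnegative. If $y$
is an $\cF_s$-measurable probability vector, then for every path and every $k\in\IR$,
\begin{equation}\label{moments}
\IE\big[(\one^\top\Phi_{s,t}y)^k\,\big|\,\cF_s\big]\le e^{C(|k|+k^2)(t-s)}.
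\end{equation}
Here $C$ depends only on bounds for the $g_j(0)$, the $D_j$ and the column sums of $A$.
\end{lemma}

\begin{proof}
Substitute the integral form of \eqref{fund} into the formula for $v$. The Markov
property of $X$ and the stochastic Fubini theorem give the mild equation, and
Gronwall's inequality gives uniqueness. After factoring out the solution of the
diagonal part of \eqref{fund}, we are left with a linear ordinary differential equation
with a nonnegative matrix, so $\Phi\ge0$. Finally, $Y=\one^\top\Phi y$ satisfies
$\dd Y=Y(\bar a\,\dd t+\sum_j\bar h_jW_j(\dd t,X_t))$, where $\bar a$ and $\bar h_j$ are
convex combinations of the column sums of $A$ and of $D_j$. This gives \eqref{moments}.
\end{proof}

A nonnegative source term can be included by adjoining a coordinate equal to one.

To construct the solution of \eqref{main}, evaluate its coefficients at the nearest
point $\Pi w$ of the simplex. They are then bounded and Lipschitz, so there is a unique
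mild solution. The coefficients sum to zero over $b$, so $\sum_bw_b=1$. On this
hyperplane $0\le(\Pi w)_b\le\max(w_b,0)$. Hence each $w_b$ solves a linear equation with
bounded predictable coefficients and a nonnegative source, and $w_b\ge0$ by
Lemma~\ref{FK}.

Let $w,w'$ be two solutions driven by the same noises, and put
$\phi_t=|P_t(w_0-w_0')|^2$. Since $|g_j|\le g_j(0)$, the mild equation and Gronwall's
inequality give, for $t\le T$,
\begin{equation}\label{gronwall}
\IE|w-w'|^2(t,x)\le C_T\Big(\phi_t(x)+\int_0^tP_{t-s}\phi_s(x)\,\dd s\Big)
\le C_T'\,P_t|w_0-w_0'|^2(x).
\end{equation}

\subsection{The focal allele and the residents}

We treat the two models together. The \emph{focal allele} is allele $1$ (at locus $1$).
Its frequency is $p$, with $p_0=p(0,\cdot)$, and $m(t,z)=\int_{Q_z}p(t,x)\,\dd x$. We
write $g=g_1$, and assume $|\beta|\le1$ except in the proof of Theorem~\ref{linked}(2).

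In the setting of Theorem~\ref{linked}, write $b=(i,c)$, where $c$ is the background,
that is, the genotype at the other loci. Put $v=(w_{1c})_c$, $n=(w_{0c}+w_{1c})_c$ and
$r=r_{\{1\}}$. Recombination acts on each of $(w_{1c})_c$ and $(w_{0c})_c$ through the
matrix
\[
G_{cc'}=\sum_{I\ni1}r_I\Big(\one\{c'_{I\setminus\{1\}}=c_{I\setminus\{1\}}\}\,
w^{I^c}(c_{I^c})-\one\{c=c'\}\Big),
\]
the sum being over proper subsets. The columns of $G$ sum to zero. The term $I=\{1\}$ is
$r(n\one^\top-\mathrm{Id})$, so $G-rn\one^\top$ still has nonnegative off-diagonal
entries. When $L=1$, and in particular in the $K$-allele model, we take $v=p$, $G=0$ and
$n=r=1$.

In either case $v$ solves the linear equation of Lemma~\ref{FK}, with
$A=G+\mathrm{diag}(a_{1c})$ and $D_j=\mathrm{diag}(h_{1c,j})$. Call the solution of
\eqref{fund} $\Psi$. For $\Psi$, the constant in \eqref{moments} does not depend on the
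recombination rates. Jensen's inequality, applied under the path measure weighted by
$p_0(X_0)$, gives for $k>0$
\begin{equation}\label{crude}
\IE\,p(t,x)^{-k}\le\frac{e^{C(k+k^2)t}}{(P_tp_0(x))^{k}},\qquad
\IE\,m(t,z)^{-k}\le\frac{e^{C(k+k^2)t}}{\big(\int_{Q_z}P_tp_0\big)^{k}}.
\end{equation}
We combine these with two elementary bounds. First,
$\int_{Q_z}P_tp_0\ge c(1+t)^{-d/2}m(0,z)$ for $t\geq0$. Second,
$P_tp_0(x)\ge ct^{-d/2}m(0,z')$ for $t\ge1$, $x\in Q_z$ and $|z-z'|\le1$.

In the setting of Theorem~\ref{linked}, let $\Phi$ be the corresponding matrix for
$(w_{0c})_c$. We have $h_{1c,j}-h_{0c,j}=\one\{j=1\}$, $h_{0c,1}=-p$ and
$a_{1c}-a_{0c}=\beta+g(0)(\frac12-p)$. It\^o's formula therefore gives
\begin{equation}\label{factor}
\Psi_{s,t}(X)=\exp\Big(\beta(t-s)+\int_s^tW_1(\dd t',X_{t'})\Big)\,\Phi_{s,t}(X).
\end{equation}

The \emph{resident} solution $w^\circ$ is started from $w(0,\cdot)$ after giving each
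carrier of the focal allele the allele $0$ instead (or allele $2$, in the $K$-allele
model). It is independent of $W_1$. Indeed, if we solve \eqref{main} with the terms
$j=1$ deleted, then the focal allele stays absent by Lemma~\ref{FK}, and so the deleted
terms vanish. A superscript $\circ$ means that $w$ is replaced by $w^\circ$.

Fix an integer $T\geq3$, and let $\rP_Q=\int_Q\rP^{T,x}\dd x$. For $s\in[1,2]$ set
\[
Y_s(X)=\one^\top\Psi_{s,T}(X)\,n(s,X_s),\qquad H_s(X)=\int_s^TW_1(\dd t,X_t).
\]

\subsection{Growth along resident lineages}

In the setting of Theorem~\ref{linked}, \eqref{factor} gives
\begin{equation}\label{Ycirc}
Y_s^\circ=e^{\beta(T-s)+H_s}\,y_s,\qquad y_s(X)=\one^\top\Phi^\circ_{s,T}(X)\,n^\circ(s,X_s).
\end{equation}
By Lemma~\ref{FK} started at time $s$, we have
$\rE_Q[y_s]=\int_Q\one^\top n^\circ(T,x)\,\dd x=1$. Thus
$\bP_s(\dd X)=y_s(X)\rP_Q(\dd X)$ is a random probability measure, independent of $W_1$.
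It is the law, back to time $s$, of the ancestral lineage at locus $1$ of a resident
sampled from $Q$ at time $T$. It is a spatial analogue of a lineage in a random genetic
background, as studied by Kaplan, Darden and Hudson (1988) and Barton, Etheridge and
Sturm (2004).

\begin{proposition}\label{gain}
If $g$ is not constant, there are $a,\theta_0>0$, independent of the initial state, of
$\beta$ and of the recombination rates, such that for all large $T$ and all $s\in[1,2]$,
\[
\IE\Big[\big(\bE_s\,e^{H_s}\big)^{-\theta_0}\Big]\le e^{-\theta_0aT}.
\]
\end{proposition}

\begin{proof}
Let $V(x)=2(g(0)-g(x))$ and
\[
\mathsf d^2(X,X')=\IE\big(H_s(X)-H_s(X')\big)^2=\int_s^TV(X_t-X_t')\,\dd t.
\]
By \eqref{moments}, $\IE[y_s(X)y_s(X')]\le e^{CT}$ for every pair of paths. So for
$\varkappa\ge1$,
\[
\IE\Big[\bE_s^{\otimes2}e^{-\varkappa\mathsf d^2}\Big]
\le e^{CT}\,\rE_Q^{\otimes2}e^{-\varkappa\mathsf d^2}
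\le e^{CT}\chi(\varkappa)^{T-3},
\]
by the Markov property, where $\chi$ is defined in Lemma~\ref{separate}. That lemma
says that $\chi(\varkappa)\to0$ as $\varkappa\to\infty$. We can therefore fix
$\varkappa$ so that the right side is at most $e^{-T}$ for large $T$.

Now condition on the noises other than $W_1$, and apply Lemma~\ref{gauss} to the
probability measure $\bP_s$. For $\theta_0\le1$, that lemma and Jensen's inequality give
\[
\IE\Big[\big(\bE_se^{H_s}\big)^{-\theta_0}\Big]
\le e^{\theta_0^2g(0)T/2}\,
\IE\Big[\big(\bE_s^{\otimes2}e^{-\varkappa\mathsf d^2}\big)^{\theta_0/(10\varkappa)}\Big]
\le\exp\Big(\frac{\theta_0^2g(0)T}2-\frac{\theta_0T}{10\varkappa}\Big).
\]
Take $\theta_0=\min\{1,(10\varkappa g(0))^{-1}\}$ and $a=(20\varkappa)^{-1}$.
\end{proof}

\section{Proof of Theorems~\ref{linked} and~\ref{alleles}}\label{sec:proof}

\subsection{Comparison with the residents}

A rare allele may start on very unfit backgrounds. The next lemma shows that
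recombination moves it to typical ones at a subexponential cost, and that its own
effect on the backgrounds can be neglected. For $S\subset\IZ^d$, let
$Q_S=\bigcup_{z\in S}Q_z$ and
\[
\mu_S=\inf_{z\in S}m(0,z),\qquad
N_S=\int_1^2\rE_Q\big[Y_s^\circ;\,X_s\in Q_S\big]\dd s,\qquad
\bar m=\int_QP_Tp_0.
\]

\begin{lemma}\label{reduce}
For each large $T$ there is $\epsilon(T)>0$ such that, for every $S$ and every initial
state with $\bar m\le\epsilon(T)$, with probability at least $1-2e^{-T}$,
\[
m(T,0)\ge r\,\mu_S\,e^{-T^{2/3}}(N_S-2).
\]
\end{lemma}

\begin{proof}
We may assume $\mu_S>0$. Let $\Psi'$ be defined as $\Psi$ is, but with $A-rn\one^\top$ in
place of $A$. It has nonnegative entries, and variation of constants gives
\[
\Psi_{0,T}=\Psi'_{0,T}+r\int_0^T\Psi_{s,T}\,n(s,X_s)\one^\top\,\Psi'_{0,s}\,\dd s.
\]
Put $p'(s,x)=\rE^{s,x}[\one^\top\Psi'_{0,s}v(0,X_0)]$. Keeping only the integral over
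$[1,2]$ and using the Markov property of $X$,
\[
m(T,0)\ge r\int_1^2\rE_Q\big[Y_s\,p'(s,X_s)\big]\dd s
\ge r\mu_Se^{-T^{2/3}}\big(N_S-\mathcal E_1-\mathcal E_2\big),
\]
where
\begin{align*}
\mathcal E_1&=\int_1^2\rE_Q\big[Y_s;\ X_s\in Q_S,\ p'(s,X_s)<\mu_Se^{-T^{2/3}}\big]\dd s,\\
\mathcal E_2&=\int_1^2\rE_Q|Y_s-Y_s^\circ|\,\dd s.
\end{align*}
By Markov's inequality, it is enough to show that each has mean at most $e^{-T}$.

The first bound in \eqref{crude} holds also for $p'$, with a constant depending on $r$.
Hence $\IE\,p'(s,x)^{-k}\le e^{C(k+k^2)}\mu_S^{-k}$ for $s\in[1,2]$ and $x\in Q_S$.
Taking $k$ to be a small multiple of $T^{2/3}$, we obtain
$\IP[p'(s,x)<\mu_Se^{-T^{2/3}}]\le e^{-cT^{4/3}}$. This event is in $\cF_s$, so
\eqref{moments} gives $\IE\,\mathcal E_1\le e^{CT-cT^{4/3}}\le e^{-T}$ for large $T$.

For $\mathcal E_2$, note that $|w_0-w_0^\circ|^2\le Cp_0$. By \eqref{gronwall}, for $t\le T$,
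\[
\IE\,\rE_Q|w-w^\circ|^2(t,X_t)\le C_T\,\rE_Q[P_tp_0(X_t)]=C_T\,\bar m.
\]
The vectors $\Psi_{s,t}n(s,X_s)$ and $\Psi^\circ_{s,t}n^\circ(s,X_s)$ solve linear equations
whose coefficients are bounded Lipschitz functions of $w(t,X_t)$ and $w^\circ(t,X_t)$
respectively. Their fourth moments are bounded by $C_T$, and
$|w-w^\circ|^4\le C|w-w^\circ|^2$. The inequalities of Cauchy--Schwarz and Gronwall give
$\IE\,\rE_Q|Y_s-Y_s^\circ|^2\le C_T\bar m^{1/2}$. It remains to choose $\epsilon(T)$ small.
\end{proof}

\subsection{The drift inequality}

Under the hypotheses of Theorem~\ref{linked}(1), take $S=\{z:|z|\le T^2\}$ and
$\beta_*=\min(1,a/4)$, with $a$ from Proposition~\ref{gain}. Under those of
Theorem~\ref{alleles}, take $S=\{z\}$ for any $z$ with $|z|\le1$.

\begin{proposition}\label{foster}
There are $\lambda,\theta>0$, independent of the recombination rates, such that for all
large $T$ and every initial state,
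\[
\IE\,m(T,0)^{-\theta}\le2e^{-\theta\lambda T}\mu_S^{-\theta}+C_T.
\]
\end{proposition}

\begin{proof}
We first show that for some $\lambda\in(0,1/4)$ and all large $T$,
\begin{equation}\label{growth}
\IP\big[N_S<e^{3\lambda T}\big]\le e^{-2\lambda T}.
\end{equation}

\emph{Linked loci.} By \eqref{Ycirc}, $N_{\IZ^d}\ge e^{-aT/4}\int_1^2\bE_se^{H_s}\dd s$.
Proposition~\ref{gain} and the inequalities of Jensen and Markov give
$\IP[N_{\IZ^d}<e^{aT/4}]\le e^{-\theta_0aT/2}$. By \eqref{moments},
$\IE[N_{\IZ^d}-N_S]\le e^{CT-cT^3}$. Together these imply \eqref{growth}.

\emph{$K$ alleles.} Here \eqref{fund} is scalar. Writing
$M_s(X)=\sum_{j\ge2}\int_s^Tw_j^\circ(t,X_t)W_j(\dd t,X_t)$, we find
\[
\log Y_s^\circ=H_s-M_s-\frac{g(0)}2\int_s^T\Big(1-\sum_{j\ge2}w_j^\circ(t,X_t)^2\Big)\dd t
\ \ge\ H_s-M_s-\gamma_KT.
\]
Let $\tilde\rP=\rP_Q(\cdot\mid X_s\in Q_z)$ and $Z=\tilde\rE e^{H_s}$, and let
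$\langle\cdot\rangle$ be the average under $Z^{-1}e^{H_s}\tilde\rP$. Then
$\tilde\rE Y_s^\circ\ge e^{-\gamma_KT}Z\langle e^{-M_s}\rangle$. For each path, $M_s$ is
independent of $W_1$ and is a martingale with quadratic variation at most $g(0)T$. So,
for $\theta_0>0$,
\[
\IE\big[\langle e^{-M_s}\rangle^{-\theta_0}\,\big|\,W_1\big]
\le\big\langle\IE\,e^{\theta_0M_s}\big\rangle\le e^{\theta_0^2g(0)T/2}.
\]
The covariance of $H_s$ is unchanged if the same affine function of time is added to
every path. The law of the average of $e^{H_s}$ over a bridge therefore does not depend
on its endpoints, and Jensen's inequality gives $\IE\log Z\ge(\gamma-o(1))T$. By
\eqref{conc},
\[
\IE\big[(\tilde\rE Y_s^\circ)^{-\theta_0}\big]
\le\exp\big(-\theta_0(\gamma-\gamma_K-o(1))T+\theta_0^2g(0)T\big),
\]
uniformly in $s$. Take $\theta_0$ small. Since $\rP_Q(X_s\in Q_z)\ge cT^{-d/2}$, the
inequalities of Jensen and Markov again give \eqref{growth}.

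\emph{Conclusion.} If $\bar m>\epsilon(T)$, then $\IE\,m(T,0)^{-\theta}\le C_T$ by
\eqref{crude}. Suppose that $\bar m\le\epsilon(T)$. By Lemma~\ref{reduce} and
\eqref{growth}, for large $T$ the event $\{m(T,0)<e^{\lambda T}\mu_S\}$ has probability
at most $e^{-\lambda T}$. Also $\bar m\ge cT^{-d/2}\mu_S$, so \eqref{crude} gives
$\IE\,m(T,0)^{-2\theta}\le e^{2C_1\theta T}\mu_S^{-2\theta}$ for all $\theta\le1$. The
constant $C_1$ is independent of $\theta$, $T$ and the recombination rates. By
Cauchy--Schwarz,
\[
\IE\,m(T,0)^{-\theta}\le\mu_S^{-\theta}\big(e^{-\theta\lambda T}+e^{C_1\theta T-\lambda T/2}\big).
\]
Take $\theta=\lambda/(2C_1+2\lambda)$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{linked}]
(1) We have $\mu_S^{-\theta}\le\sum_{z\in S}m(0,z)^{-\theta}$. Fix $T$ so large that
$2e^{-\theta\lambda T}(2T^2+1)^d\le\frac12$, and let
$\alpha_k=\sup_z\IE\,m(1+kT,z)^{-\theta}$. By \eqref{crude}, $\alpha_0\le C\mu^{-\theta}$.
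Proposition~\ref{foster}, the Markov property and translation invariance give
$\alpha_{k+1}\le\frac12\alpha_k+C_T$. Hence $\alpha_k\le C2^{-k}\mu^{-\theta}+2C_T$. Any
$t\ge2$ can be written as $1+kT+t'$ with $t'\in[1,T+1)$, and then \eqref{crude} gives
$\IE\,p(t,x)^{-\theta}\le C\alpha_k$. Exchanging the two alleles only changes the signs of
$\beta$ and $W_1$, which gives the statement for $1-p$.

(2) If $g$ is constant, then $W_1(t,x)=W_1(t)$, and the scalar factor in \eqref{factor}
does not depend on the path. Initially $\delta w_{0c}\le w_{1c}\le\delta^{-1}w_{0c}$. By
Lemma~\ref{FK}, the ratio $p/(1-p)$ at time $t$ lies between $\delta$ and $\delta^{-1}$
times $e^{\beta t+W_1(t)}$. Hence $p(1-p)\le\delta^{-1}e^{-|\beta t+W_1(t)|}$. The density
of $W_1(t)$ is at most $(2\pi g(0)t)^{-1/2}$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
We show by induction on $|I|$ that each $w^I(b_I)$ has a negative moment that is bounded
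for $t\ge|I|+1$. The case $|I|=1$ is Theorem~\ref{linked}. For $\ell\notin I$, summing
\eqref{main} shows that $y=w^{I\cup\{\ell\}}(b_{I\cup\{\ell\}})$ solves a scalar linear
equation with bounded coefficients and a source at least
$r_{\{\ell\}}w^{\{\ell\}}(b_\ell)w^I(b_I)$. If $\Phi$ is the corresponding solution of
\eqref{fund}, then
\[
y(t+1,x)\ge r_{\{\ell\}}\int_t^{t+1}\rE^{t+1,x}
\Big[\Phi_{s,t+1}\,\big(w^{\{\ell\}}(b_\ell)\,w^I(b_I)\big)(s,X_s)\Big]\dd s.
\]
Jensen's inequality, \eqref{moments} and Cauchy--Schwarz complete the induction, with
the exponent halved at each step.

The set of states is compact in the weak$^*$ topology, and the first inequality in
\eqref{gronwall} shows that the process is Feller. Start from a constant state with all
genotypes present. Any limit point of the time averages of its law is stationary and
translation invariant. The convex functional $\int_Qw_b^{-\theta'}$ is lower
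semicontinuous, so it has finite mean under that limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alleles}]
For a fixed large $T$, Proposition~\ref{foster} gives
$\IE\,m_i(T,z)^{-\theta}\le\frac12m_i(0,z')^{-\theta}+C$ whenever $|z-z'|\le1$. If
$|z|\le t/T$, iterate this $\lfloor t/T\rfloor$ times along a lattice path from $0$ to
$z$, and use \eqref{crude} for the remaining time. This proves the main assertion.

To verify the three cases, let $Z_T=\rE_T^{\rm br}\exp(\int_0^TW_1(\dd t,X_t))$. On
$[0,T-1]$ the bridge has density at most $T^{d/2}$ with respect to Wiener measure. If $g$
is not constant, Lemmas~\ref{gauss} and~\ref{separate} then give
\[
\IE\log Z_T\ge-\frac1{10\varkappa}\log\big(T^d\chi(\varkappa)^{T-2}\big),
\]
with $\chi(\varkappa)<1$ for large $\varkappa$. So $\gamma>0=\gamma_2$, which is case 1.

For the other cases we combine the second moment with concentration, an argument due to
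Talagrand. With $B$ a standard Brownian motion, let
\[
\Lambda=\limsup_{T\to\infty}\frac1T\log\rE\exp\Big(\int_0^T|g(\sqrt2B_t)|\,\dd t\Big).
\]
The variable $\hat Z=e^{-g(0)T/2}Z_T$ has mean one and
$\IE\hat Z^2\le e^{(\Lambda+o(1))T}$. By the Paley--Zygmund inequality,
$\IP[\hat Z\ge\frac12]\ge1/(4\IE\hat Z^2)$. By \eqref{conc},
$\IP[\log\hat Z\ge\IE\log\hat Z+x]\le e^{-x^2/(2g(0)T)}$ for $x\geq0$. Comparing the two,
\[
\gamma\ge\tfrac12g(0)-\sqrt{2g(0)\Lambda}.
\]
So \eqref{criterion} holds if $8(K-1)^2\Lambda<g(0)$.

Let $\kappa_T=\sup_x\int_0^TP_{2t}|g|(x)\,\dd t$. If $\kappa_T<1$, Khasminskii's lemma
gives $\Lambda\le-T^{-1}\log(1-\kappa_T)$. In case 2 we let $T\to\infty$ and obtain
$\Lambda=0$. In case 3, $\kappa_1\to0$ as $\epsilon\to0$, so $\Lambda\to0$. If $d=2$ and
$g_0$ is integrable, then $\kappa_T\le C\epsilon^2(1+\log(T/\epsilon^2))$ for $T\geq1$.
This is at most $\frac12$ for $T=e^{c/\epsilon^2}$, with $c$ and $\epsilon$ small, and so
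$\Lambda\le e^{-c/\epsilon^2}$.
\end{proof}

\section{Proof of Theorem~\ref{drift}}\label{sec:drift}

We use a block construction, in the manner of Durrett and Neuhauser (1994); see Blath,
Etheridge and Meredith (2007) for its use with balancing selection. The new difficulty is
that potential ancestors branch at the diverging rate $\sigma/\sqrt\tau$. It is therefore
not obvious that distant blocks are nearly independent.

\subsection{The ancestral selection graph over one season}

We recall the dual process of BEK, Section~4. Going backwards in time, each event marks
each lineage that it covers independently with probability $u$. The marked lineages, if
there are any, are replaced by the parent or the two parents of the event. The leaves
receive independent types, equal to $1$ with probability given by $w$ at their locations,
and types are passed to the roots by the rule of Definition~\ref{slfv}. Given the past
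and the environment, the expectation of $\prod_iw(t,x_i)$ is the probability that roots
at the points $x_i$ all have type $1$. The graph is independent of the environment.

Each lineage is marked at rate $\nu$, and by selective events at rate
$\nu\vs=\sigma/\sqrt\tau$. For one or two roots, the number of selective events in the
graph during a season is dominated by the number of births in a Yule process. It is
therefore at least $k$ with probability at most $(C\sqrt\tau)^k$.

At a selective event centred at $z$, with parental types $i_0,i_1$, the offspring has type
\begin{equation}\label{rule}
\tfrac12(i_0+i_1)+\tfrac12\xi_k(z)(i_0+i_1-2i_0i_1).
\end{equation}
Replacing $\xi_k(z)$ by a fresh fair sign at each event is equivalent to copying a
randomly chosen parent. We call this the \emph{neutral evaluation}. It yields the neutral
model, in which a lineage is a random walk with jump rate $\nu$ and variance one per
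coordinate per unit time. Since $\IE\xi=0$, we have the following.

\begin{quote}
$(*)$ On graphs with at most one selective event in the season, averaging over the
environment gives the neutral evaluation.
\end{quote}

Let $O=(-M,M)^d$, and let $w^O$ be driven by the same events as $w$, from the same state
in $O$, but held at zero outside $O$. Then $w^O\le w$, and $w^O$ uses only the events and
the environment within distance $\rho$ of $O$.

\begin{lemma}\label{local}
There is $C_2$, depending only on $d$ and $\sigma$, such that for small $\tau$ and all
$t\in\tau\IN$,
\[
\IE\big[w(t,x)-w^O(t,x)\big]\le2d\,e^{C_2t+|x|_\infty-M}.
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=2e^{-M}\sum_i\cosh x_i$. Then $\psi\ge1$ outside $O$, and
$\psi(x+y)\le e^{|y|_\infty}\psi(x)$. Let $D_k=\IE[w-w^O](k\tau,\cdot)$, so that
$D_0\le\psi$. It suffices to show that if $D_k\le a\psi$ with $a\ge1$, then
$D_{k+1}\le(1+C\tau)a\psi$.

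Evaluate both processes on the same graph, rooted at $x$, with the same uniform variables
at the leaves. For $w^O$, a lineage outside $O$ has type $0$. The difference between the
two types of the root is $0$ or $1$, and has mean $D_{k+1}(x)$.

By $(*)$, graphs with at most one selective event contribute at most the mean difference
under the neutral evaluation. There a difference requires the random walk to leave $O$,
or to end at a leaf where the types differ. The function $\psi$ is an eigenfunction of the
generator of the walk, with eigenvalue in $[0,C]$. Stopping the walk when it leaves $O$,
we bound this contribution by $ae^{C\tau}\psi(x)$.

On any other graph, a difference requires some path from the root to a leaf to leave $O$,
or to end where the types differ. Let $J$ be the largest displacement along such a path,
in the maximum norm, and let $N$ be the number of selective events. There are at most
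$2^N$ paths, so a union bound gives a contribution of at most
\[
a\psi(x)\Big(e\,\IE\big[2^N;N\ge2\big]+\IE\sum_{\rm paths}e^{J}\one\{J>1\}\Big).
\]
The first expectation is $O(\tau)$. The second equals $e^{\sigma\sqrt\tau}\rE[e^J;J>1]$
for a single walk $\tilde X$ from $0$ with jump rate $\nu(1+\vs)$. We have
$e^J\one\{J>1\}\le C(\cosh J-1)^2$. Doob's inequality for the submartingales
$\cosh\tilde X^i-1$ then bounds it by $C\sum_i\rE[\cosh(2\tilde X^i_\tau)-1]=O(\tau)$.
\end{proof}

\subsection{The block construction}

Fix $\eta'>0$. Equation \eqref{bek} with covariance $\sigma^2g$ is a two-allele model with
non-constant covariance, so Theorem~\ref{alleles} applies to it. Let $\theta,c,C$ be the
constants that it provides. Let $\delta$ be so small that $2C(2\delta)^\theta\le\eta'$.
Let $T\geq1$ be so large that $e^{-cT}\delta^{-\theta}\le1$, and put $\ell=\lfloor cT\rfloor$.
If $m(0,0)\ge\delta$, then the solution of \eqref{bek} satisfies
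$\IP[m(t,\pm\ell e_1)\le2\delta]\le\eta'$ for all $t\ge T$.

The set of initial states with $m(0,0)\ge\delta$ is weak$^*$ compact. By
Proposition~\ref{limit} and a subsequence argument, if $\epsilon_0$ is small (given $T$),
then the process of Definition~\ref{slfv} satisfies
\[
\IP[m(t,\pm\ell e_1)\le2\delta]\le2\eta'
\]
for all such initial states and all $t\in[T,5T]\cap\tau\IN$.

Take $M=A_0\ell$, where $A_0$ is an integer with $A_0\ge2+10C_2/c$. It does not depend on
$\eta'$. Suppose that $T$ was chosen large enough. Then $\ell>R_\xi+2$, and by
Lemma~\ref{local} the expected mass of $w-w^O$ in $Q_{\pm\ell e_1}$ at these times is at
most $Ce^{-\ell}\le\eta'\delta$. So, with probability at least $1-6\eta'$, the process $w^O$
has mass at least $\delta$ in both of the cubes $Q_{\pm\ell e_1}$ at time $t$.

Any $t\geq4T$ in $\tau\IN$ can be cut at times $0=t_0'<t_1'<\dots<t'_{2n}=t$ in $\tau\IN$,
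with gaps in $[T,5T]$. For $j+k$ even, call $(j,k)$ \emph{occupied} if
$m(t_k',j\ell e_1)\ge\delta$. Call an occupied site \emph{good} if the process restarted
at time $t_k'$ and held at zero outside $j\ell e_1+O$ has mass at least $\delta$ in both
cubes $Q_{(j\pm1)\ell e_1}$ at time $t_{k+1}'$. Unoccupied sites are declared good. If
$(j,k)$ is occupied and good, then $(j\pm1,k+1)$ are occupied.

Given the past up to time $t'_k$, each site in row $k$ is good with probability at least
$1-6\eta'$, and the row is $(2A_0+1)$-dependent. Liggett, Schonmann and Stacey (1997)
prove that such a field dominates independent Bernoulli variables whose parameter tends
to one as $\eta'\to0$, the range of dependence being fixed. Applying this row by row, the
occupied sites dominate the cluster of $(0,0)$ in oriented site percolation with that
parameter.

By the standard contour argument (Durrett 1984), the probability of an infinite open
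path from $(0,0)$ within $\{j\ge0\}$ tends to one with the parameter. The same holds for a
backward path from $(0,2n)$ within $\{j\ge0\}$. Two such paths must meet. So
$\IP[m(t,0)\ge\delta]\ge1-\eta/2$ if $\eta'$ is small, uniformly in $t$. The same argument
applies to $1-w$, with $-\xi$ in place of $\xi$. This proves Theorem~\ref{drift}. \qed

\appendix

\section{Two Gaussian estimates}

The first lemma is a minoration of Sudakov type for a free energy. For related
inequalities see Liu (2022) and Chu and Raginsky (2025). We give a direct proof of the
form that we need.

\begin{lemma}\label{gauss}
Let $\bP$ be a probability measure. Let $H(X)=\sum_k\varphi_k(X)\zeta_k$, where the
$\zeta_k$ are independent standard Gaussian variables and $\sum_k\varphi_k^2\le v$. Put
$\mathsf d^2(X,X')=\IE(H(X)-H(X'))^2$ and $Z=\bE e^H$. For all $\theta\in\IR$ and
$\varkappa\ge1$,
\begin{gather}
\IE\,e^{\theta(\log Z-\IE\log Z)}\le e^{\theta^2v/2},\label{conc}\\
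\IE\log Z\ge-\frac1{10\varkappa}\log\bE^{\otimes2}e^{-\varkappa\mathsf d^2}.\notag
\end{gather}
\end{lemma}

\begin{proof}
Under truncation of the sum, $Z$ converges in $L^2$ and its positive and negative moments
stay bounded. We may therefore assume that the sum is finite. Then $\log Z$ is a
$\sqrt v$-Lipschitz function of $(\zeta_k)$, and \eqref{conc} is the Gaussian concentration
inequality.

The function $F(x)=\IE\log\bE e^{xH}$ is convex and nonnegative, so $F'(\frac12)\le2F(1)$.
Let $\bP'$ be the probability measure proportional to $e^{H/2}\bP$. Gaussian integration by
parts gives $F'(\frac12)=\frac14\IE\,\bE'^{\otimes2}\mathsf d^2$, whence
$\IE\,\bE'^{\otimes2}\mathsf d^2\le8F(1)$. The relative entropy of $\bP'$ satisfies
\[
\IE\,\mathrm{Ent}(\bP'|\bP)=\tfrac12F'(\tfrac12)-F(\tfrac12)\le F(1).
\]
By the Gibbs variational principle,
\[
-\log\bE^{\otimes2}e^{-\varkappa\mathsf d^2}
\le\varkappa\,\bE'^{\otimes2}\mathsf d^2+2\,\mathrm{Ent}(\bP'|\bP).
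\]
The right side has mean at most $(8\varkappa+2)F(1)\le10\varkappa F(1)$.
\end{proof}

\begin{lemma}\label{separate}
Let $g$ be a continuous covariance that is not constant, and let $V=2(g(0)-g)$. Then
\[
\chi(\varkappa):=\sup_x\rE\exp\Big(-\varkappa\int_0^1V(x+\sqrt2B_t)\,\dd t\Big)\longrightarrow0
\qquad\text{as }\varkappa\to\infty.
\]
\end{lemma}

\begin{proof}
The function $\sqrt V$ is even and subadditive. So $\{V=0\}$ is a proper closed subgroup of
$\IR^d$, and it has measure zero. If $y_0$ belongs to $\{V\le\epsilon\}\cap B(x,M)$, then
this set is contained in $y_0+(\{V\le4\epsilon\}\cap B(0,2M))$. For fixed $M$, its volume
therefore tends to zero with $\epsilon$, uniformly in $x$. The density of $B_t$ is bounded
for $t\geq\frac12$, and $M$ is arbitrary, so
\[
\pi(\epsilon):=\sup_x\sup_{t\in[1/2,1]}\rP\big[V(x+\sqrt2B_t)\le\epsilon\big]\to0.
\]
With probability at least $1-2\pi(\epsilon)$, the integrand exceeds $\epsilon$ on a set of
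times of measure at least $\frac14$. Hence
$\chi(\varkappa)\le2\pi(\epsilon)+e^{-\varkappa\epsilon/4}$.
\end{proof}

\section{The scaling limit with regular seasons}

The following is the analogue, for Definition~\ref{slfv}, of the scaling theorem of BEK.
Our seasons differ from theirs, so we give a proof.

\begin{proposition}\label{limit}
Consider a sequence of parameters with $u\le C_0\rho$ and $\rho,\tau,\vs,u\rho^{d-2}\to0$,
and initial states converging weak$^*$ to $w_0$. Then $w(\lfloor t/\tau\rfloor\tau,\cdot)$
converges in law, locally uniformly in $t$ and in the weak$^*$ topology, to the solution of
\eqref{bek} with covariance $\sigma^2g$ started from $w_0$.
\end{proposition}

\begin{proof}
Write $w_k=w(k\tau,\cdot)$ and $F(w)=w(1-w)$. In this proof $\cF_k$ denotes the past before
time $k\tau$, and $\hat P_t$ is the semigroup of a neutral lineage.

Lineages can be coupled with independent ones until an event marks two of them. This
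happens at rate at most $2\nu u$ for each pair within distance $2\rho$. By the
Kolmogorov--Rogozin inequality (Petrov 1975), two independent walks are within $2\rho$ of
each other at time $t$ with probability at most $C(1+\nu t)^{-1/2}$. The coupling of a
pair of walks therefore fails by time $h$ with probability at most
\begin{equation}\label{couple}
Cu\sqrt{\nu h}\le C\sqrt h.
\end{equation}

\emph{Step 1: continuity in space.} By $(*)$, passing to the neutral evaluation for one
season changes the expected product of one or two types by $O(\tau)$. Let $t,h\in\tau\IN$
with $h\le t\wedge1$. Iterating over seasons and using \eqref{couple}, we see that given the
past up to time $t-h$, the first two moments of $w(t,x)$ are within $C\sqrt h$ of the
first two powers of $\hat P_hw(t-h,\cdot)(x)$. Hence
\[
\IE\big|w(t,x)-\hat P_hw(t-h,\cdot)(x)\big|^2\le C\sqrt h.
\]
The steps of the walk are rescalings of a fixed law with a density. By Prohorov's local
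limit theorem, $\hat P_h(x,\cdot)$ converges in total variation to a Gaussian law when $h$
tends to a positive limit. So, for every $t_1>0$,
\begin{equation}\label{cty}
\lim_{a\to0}\ \limsup\ \sup_{k\tau\ge t_1}\ \sup_{|x-y|\le a}\IE|w_k(x)-w_k(y)|^2=0,
\end{equation}
where the $\limsup$ is along the sequence of parameters.

\emph{Step 2: one season.} For $\phi\in C_c^\infty(\IR^d)$, we claim that
\begin{multline}\label{step}
\langle w_{k+1}-w_k,\phi\rangle=\tfrac\tau2\langle w_k,\Delta\phi\rangle
+\tfrac{\sigma^2\tau}2\langle F(w_k)(1-2w_k),\phi\rangle\\
+\sigma\sqrt\tau\,\langle\xi_kF(w_k),\phi\rangle+e_k+e_k'.
\end{multline}
Here $e_k$ is $\cF_k$-measurable and $\IE[e_k'|\cF_k]=0$. Both $|e_k|$ and
$\IE[(e_k')^2|\cF_k]$ are at most $C\tau$, and their expectations are $o(\tau)$ uniformly
for $k\tau\ge t_1$.

Consider first the conditional mean. We have
$\hat P_\tau\phi=\phi+\frac\tau2\Delta\phi+o(\tau)$ in $L^1$. By $(*)$, the difference
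$\IE[w_{k+1}(x)|\cF_k]-\hat P_\tau w_k(x)$ comes from graphs with at least two selective
events. Those with three or more have probability $O(\tau^{3/2})$. By \eqref{couple}, those
with two in which the coupling fails have probability $O(\tau(\sqrt\tau+u))$. What remains
are binary trees with three leaves, of total probability $\sigma^2\tau+o(\tau)$.

Let the two events of such a tree be centred at $z$ and $z'$. Let $p_1,p_2$ be the values of
$w_k$ at the two sibling leaves, and $p_3$ its value at the third. By \eqref{rule}, the mean
type of the root exceeds its neutral evaluation by
\[
\tfrac14\,g(z-z')\,(p_1+p_2-2p_1p_2)(1-2p_3).
\]
All these points are within $o(1)$ of $x$ with conditional probability tending to one, and
$g(0)=1$. By \eqref{cty}, we may replace this expression by
$\frac12F(w_k(x))(1-2w_k(x))$. This gives the first line of \eqref{step} and the bounds on $e_k$.

Next, couple the graph with roots $x,x'$ to two independent graphs with one root each.
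Given $\cF_k$ and $\xi_k$, the covariance of $w_{k+1}(x)$ and $w_{k+1}(x')$ is at most the
probability that this coupling fails. For the independent graphs, the expected number of
pairs of lineages, one from each, within $2\rho$ of each other has integral $O(\rho^d)$ over
$x'$. So the conditional variance of $\langle w_{k+1},\phi\rangle$ is
$O(\tau\nu u\rho^d)=o(\tau)$.

Finally, up to $O(\tau)$, the difference $\IE[w_{k+1}(x)|\cF_k,\xi_k]-\hat P_\tau w_k(x)$
comes from trees with one selective event and two leaves. They have probability
$\sigma\sqrt\tau(1+o(1))$, and each contributes $\frac12\xi_k(z)(p_1+p_2-2p_1p_2)$. By
\eqref{cty} and the identity $\IE|\xi(z)-\xi(x)|^2=2(1-g(z-x))$, the total is
$\sigma\sqrt\tau\,\xi_k(x)F(w_k(x))+o(\sqrt\tau)$ in $L^2$. This proves the claim.

\emph{Step 3: passage to the limit.} On compact time intervals, the partial sums of $e_k$
and of $e_k'$ tend to zero uniformly in probability. For $e_k'$ we use Doob's inequality, and
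in both cases we let $t_1\to0$ last. The third term on the right of \eqref{step} is a
martingale difference of size $O(\sqrt\tau)$, with conditional variance
\[
\sigma^2\tau\iint g(x-y)F(w_k(x))F(w_k(y))\phi(x)\phi(y)\,\dd x\,\dd y.
\]
The state space is compact, so the sequence is tight and its limit points are continuous.

By \eqref{cty}, in each nonlinear term we may replace $w_k$ by a mollification of it, at a
cost that is uniformly small. The resulting functionals are weak$^*$ continuous. Hence every
limit point solves the martingale problem of \eqref{bek} with covariance $\sigma^2g$. By the
martingale representation theorem (Da Prato and Zabczyk 1992, Theorem~8.2; see also BEK,
Appendix~B), it solves \eqref{bek} on an extended probability space, in the weak and hence
the mild sense. By \eqref{gronwall} the solution is pathwise unique, which identifies the limit.
\end{proof}

\section*{References}
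\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item A. Al-Hiyasat, D. W. Swartz, J. Gore and M. Kardar (2026). Spatiotemporal noise
stabilizes unbounded diversity in strongly-competitive communities. arXiv:2602.13423.
\item N. H. Barton, A. M. Etheridge and A. K. Sturm (2004). Coalescence in a random
background. \emph{Ann. Appl. Probab.} 14.
\item M. Bena\"im (2018). Stochastic persistence. arXiv:1806.08450.
\item A. O. Bergland, E. L. Behrman, K. R. O'Brien, P. S. Schmidt and D. A. Petrov (2014).
Genomic evidence of rapid and stable adaptive oscillations over seasonal time scales in
Drosophila. \emph{PLoS Genet.} 10.
\item N. Biswas, A. M. Etheridge and A. Klimek (2021). The spatial Lambda-Fleming-Viot
process with fluctuating selection. \emph{Electron. J. Probab.} 26. arXiv:1802.08188.
\item J. Blath, A. M. Etheridge and M. Meredith (2007). Coexistence in locally regulated
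competing populations and survival of branching annihilating random walk.
\emph{Ann. Appl. Probab.} 17.
\item R. B\"urger (2014). A survey on migration-selection models in population genetics.
\emph{Discrete Contin. Dyn. Syst. B} 19. arXiv:1309.2576.
\item R. A. Carmona and S. A. Molchanov (1994). Parabolic Anderson problem and
intermittency. \emph{Mem. Amer. Math. Soc.} 108.
\item Y. Chu and M. Raginsky (2025). Talagrand meets Talagrand: upper and lower bounds on
expected soft maxima of Gaussian processes with finite index sets. arXiv:2502.06709.
\item F. Comets (2017). \emph{Directed Polymers in Random Environments}. Springer.
\item G. Da Prato and J. Zabczyk (1992). \emph{Stochastic Equations in Infinite
Dimensions}. Cambridge University Press.
\item R. Durrett (1984). Oriented percolation in two dimensions. \emph{Ann. Probab.} 12.
\item R. Durrett and C. Neuhauser (1994). Particle systems and reaction-diffusion
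equations. \emph{Ann. Probab.} 22.
\item S. N. Evans, P. L. Ralph, S. J. Schreiber and A. Sen (2013). Stochastic population
growth in spatially heterogeneous environments. \emph{J. Math. Biol.} 66.
\item J. F\"oldes and D. Stacy (2026). Stochastic persistence in infinite dimensions.
arXiv:2601.19145.
\item J. H. Gillespie (1974). Polymorphism in patchy environments. \emph{Amer. Nat.} 108.
\item A. Hening and D. H. Nguyen (2018). Coexistence and extinction for stochastic
Kolmogorov systems. \emph{Ann. Appl. Probab.} 28.
\item N. L. Kaplan, T. Darden and R. R. Hudson (1988). The coalescent process in models
with selection. \emph{Genetics} 120.
\item H. Levene (1953). Genetic equilibrium when more than one ecological niche is
available. \emph{Amer. Nat.} 87.
\item T. M. Liggett, R. H. Schonmann and A. M. Stacey (1997). Domination by product
measures. \emph{Ann. Probab.} 25.
\item J. Liu (2022). Minoration via mixed volumes and Cover's problem for general
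channels. \emph{Probab. Theory Related Fields} 183.
\item S. Novak and N. H. Barton (2017). When does frequency-independent selection
maintain genetic variation? \emph{Genetics} 207.
\item V. V. Petrov (1975). \emph{Sums of Independent Random Variables}. Springer.
\item S. J. Schreiber, M. Bena\"im and K. A. S. Atchad\'e (2011). Persistence in
fluctuating environments. \emph{J. Math. Biol.} 62.
\item H. Svardal, C. Rueffler and J. Hermisson (2015). A general condition for adaptive
genetic polymorphism in temporally and spatially heterogeneous environments.
\emph{Theor. Popul. Biol.} 99.
\item M. J. Wittmann, A. O. Bergland, M. W. Feldman, P. S. Schmidt and D. A. Petrov (2017).
Seasonally fluctuating selection can maintain polymorphism at many loci via segregation
lift. \emph{Proc. Natl. Acad. Sci. USA} 114.
\end{list}

\end{document}
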